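\documentclass[final,3p]{elsarticle}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{frontmatter}
\title{The Frobenius complexity of log terminal singularities}
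\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an asymptotic formula, as $p\to\infty$, for the Frobenius complexity of the reductions modulo $p$ of an arbitrary log terminal singularity. In dimension three, the limit is determined by the degrees of the exceptional curves of the anticanonical model. In dimension four it need not be an integer: along suitable arithmetic progressions of primes, every value $2-1/j$ with $j\geq 3$ occurs.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The singularities of a ring $R$ of characteristic $p>0$ are reflected in the maps $F^e_*R\to R$. These maps form a noncommutative graded ring, the total Cartier algebra $\mathcal{C}(R)$, which controls test ideals \cite{LS,Bli} but is often not finitely generated \cite{Kat,KSSZ}. Enescu and Yao \cite{EY1} introduced the Frobenius complexity $cx_F(R)$, defined so that $\mathcal{C}(R)$ needs roughly $p^{e\cdot cx_F(R)}$ new generators in degree $e$. For Segre products of polynomial rings this number can be irrational, yet it tends to an integer as $p\to\infty$ \cite{EY2}. Page \cite{Page} proved the same for anticanonical level Hibi rings, identified the integer as the analytic spread of the anticanonical ideal minus one, and asked how generally this formula holds. Miyazaki \cite{Miy} extended it to all non-Gorenstein Hibi rings. These computations count monomials by their base $p$ digits. For rings without a monomial structure, the general results in the literature known to us are upper bounds \cite{EY1,EP,DM}.

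We treat all log terminal singularities. Let $X$ be a complex variety of klt type and let $x\in X$. The anticanonical algebra of $X$ is finitely generated, and its $\Proj$ is a small modification $Y\to X$ on which $L=-K_Y$ is relatively ample. Let $d$ be the dimension of the fiber over $x$; this is the value of the limit in Page's formula. Each $d$-dimensional component $Z$ of the fiber has a graded coordinate ring $B_Z$. Let $N_Z$ be the greatest common divisor of the degrees occurring in $B_Z$.

After reduction modulo $p$, let $\ell_Z$ be the order of $p$ modulo $N_Z$ and put $q_Z=p^{\ell_Z}$. We define the \emph{Frobenius defect} $\delta_Z\in[0,1]$ to be the proportion of $\cO_{Z,z}/\fm_z^{[q_Z]}$, at a general point $z$, that is not reached by the forms of degree $q_Z-1$. It is the corank of a single matrix divided by $q_Z^d$. Our main result is that it governs the growth of the whole Cartier algebra.

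\begin{mainthm}[Theorem \ref{main}]
Suppose $d\geq1$. There is a constant $C$ such that the reductions $R_p$ of $\cO_{X,x}$ satisfy
\[
\max_Z\,\bigl(\delta_Z-Cq_Z^{-1/2}\bigr)_+^{1/\ell_Z}\;\leq\; p^{\,cx_F(R_p)-d}\;\leq\;\max_Z\,\bigl(\delta_Z+Cq_Z^{-1}\bigr)^{1/\ell_Z},
\]
where $t_+=\max\{t,0\}$. In particular, if every $N_Z$ is $1$, then
\[
p^{\,cx_F(R_p)}=\bigl(\max_Z\delta_Z\bigr)\,p^d+O(p^{d-1/2}).
\]
\end{mainthm}

We draw three consequences.
\begin{enumerate}
\item Page's formula holds exactly when $\max_Z\delta_Z=p^{-o(1)}$. This gives criteria in characteristic zero. For instance, the formula holds if $(L^d\cdot Z)<d!$ for some $Z$, and it fails if $L$ has Seshadri constant greater than $d$ on every $Z$ (Theorem \ref{criteria}).
\item For every log terminal threefold, $\max\{cx_F(R_p),0\}$ converges. The limit is $1$ if some curve over $x$ has $(-K_Y)$-degree less than $1$, and is $0$ otherwise (Theorem \ref{curves}).
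\item Integrality fails in dimension four. There is a log terminal fourfold singularity over $\bbQ$ with $cx_F(R_p)\to 5/3$ along the primes $p\equiv2\pmod 9$, and similar examples give every value $2-1/j$ with $j\geq3$ (Theorem \ref{fourfold}).
\end{enumerate}
In general $\delta_Z$ depends on $p$, and we do not know whether it converges along residue classes of primes.

In place of digits we iterate a right exact functor $\Phi$ on graded modules, which pushes forward by Frobenius and then discards the part generated in degree zero. For the upper bound we map copies of a negative twist of $B_Z$ to its own image under a power of $\Phi$. For the lower bound we map the image of a positive twist to copies of that twist, using the dimension count behind Siegel's lemma. Uniformity in $p$ comes from the discriminant argument of Hochster and Huneke \cite[Lemma 6.5]{HH}. The quotients $\cO_{Z,z}/\fm_z^{[q]}$ are the Frobenius jets of Musta\c{t}\u{a} and Schwede \cite{MS}.

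\section{Background}

\subsection{Frobenius complexity}

Let $(R,\fm,k)$ be an $F$-finite normal local domain of characteristic $p$ with $k$ algebraically closed. Put $\mathcal{C}(R)=\bigoplus_e\Hom_R(F^e_*R,R)$. Let $c_e(R)$ be the minimal number of generators of its degree $e$ part modulo products of elements of smaller positive degree, where $R$ acts by premultiplication.

\begin{definition}[\cite{EY1}]
Put $\lambda(R)=\limsup_e c_e(R)^{1/e}$. The \textbf{Frobenius complexity} of $R$ is $cx_F(R)=\log_p\lambda(R)$, with $\log_p0=-\infty$.
\end{definition}

Let $\cR=\bigoplus_{n\geq0}\omega_R^{(-n)}$ be the anticanonical algebra. We use the following description; see \cite[Theorem 3.3]{KSSZ} and \cite[Section 2.1]{Page}.

\begin{theorem}
The ring $\mathcal{C}(R)$ is isomorphic to $T(\cR)=\bigoplus_e\cR_{p^e-1}$, where the product of $a\in\cR_{p^e-1}$ and $b\in\cR_{p^i-1}$ is $a^{p^i}b$.
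\end{theorem}

Let $A=\cR/\fm\cR$, and write $V^{[q]}$ for the span of the $q$th powers of the elements of $V$. By Nakayama's lemma,
\begin{equation}\label{ce}
c_e(R)=\dim_k\Bigl(A_{p^e-1}\Big/\sum_{0<i<e}A_{p^i-1}\,A_{p^{e-i}-1}^{[p^i]}\Bigr).
\end{equation}

\subsection{Log terminal singularities}

A normal complex variety $X$ is of \textbf{klt type} if $(X,\Delta)$ is klt for some effective $\bbQ$-divisor $\Delta$. Its anticanonical algebra $\cR$ is then finitely generated \cite{BCHM}, \cite[Theorem 92]{Kol}. This is the only consequence of the klt condition that we use, so our general results hold whenever $\cR$ is finitely generated. The morphism $Y=\Proj\cR\to X$ is small, and $L=-K_Y$ is $\bbQ$-Cartier and relatively ample \cite[Lemma 6.2]{KM}.

Assume that $X$ is affine, fix a closed point $x$, and put $A=\cR/\fm_x\cR$. The fiber of $Y$ over $x$ is $\Proj A$. Its dimension $d$ is one less than the anticanonical symbolic spread of \cite{Page}. From now on $Z$ denotes a $d$-dimensional irreducible component of the fiber, and $B_Z$ is the quotient of $A$ by the corresponding minimal prime. The \textbf{index} $N_Z$ is the greatest common divisor of the $n$ with $(B_Z)_n\neq0$.

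Choose a finitely generated ring $\Lambda\subset\bbC$ over which these objects are defined. A \textbf{reduction} is the base change along a homomorphism $\Lambda\to k=\overline{\mathbb{F}}_p$, and $R_p$ is the resulting local ring at $x$. We enlarge $\Lambda$ finitely many times without comment, so in particular $p$ is large. Our estimates hold for all the remaining reductions.

By generic freeness and \cite[\S9]{EGA}, we may assume the following. The reductions of $X$ and $\cR$ are normal, and that of $A$ has dimension $d+1$. The reductions of the $B_Z$ are domains with unchanged Hilbert functions, and they give all components of the reduction of $A$ of dimension $d+1$.

The reduction of $\cR$ is the anticanonical algebra of the reduction of $X$. Indeed, $\cR$ equals its ring of sections over the smooth locus of $X$, so the preimage of the singular locus has codimension at least two in $\Spec\cR$. This persists after reduction. The two algebras agree over the smooth locus, so they are equal by normality. We use the same letters for objects and their reductions.

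\begin{definition}
Let $B$ be a finitely generated graded domain of dimension $d+1$ over $k=B_0$, with fraction field $K$. For a power $q$ of $p$, put
\[
\rho_q(n)=\dim_{K^q}(K^q\cdot B_n).
\]
For $B=B_Z$, let $\ell_Z$ be the order of $p$ modulo $N_Z$ and let $q_Z=p^{\ell_Z}$. The \textbf{Frobenius defect} of $Z$ is
\[
\delta_Z=1-\rho_{q_Z}(q_Z-1)/q_Z^d .
\]
\end{definition}

\begin{proposition}\label{jets}
Let $0\neq w\in B_n$, and let $z$ be a smooth closed point of $Z=\Proj B$ at which $w$ does not vanish. The map $B_n\to\cO_{Z,z}/\fm_z^{[q]}$ given by $g\mapsto g/w$ has rank at most $\rho_q(n)$, with equality for general $z$.
\end{proposition}

\begin{proof}
Let $K_0$ be the function field of $Z$. Then $K=K_0(\tau)$ with $\tau$ transcendental, so $K^q$ and $K_0$ are linearly disjoint over $K_0^q$. Hence $\rho_q(n)$ is the dimension of the $K_0^q$-span of $B_n/w$. On the smooth locus, the pushforward of $\cO_Z$ by the $q$th power map is a vector bundle of rank $q^d$ whose fiber at $z$ is $\cO_{Z,z}/\fm_z^{[q]}$. The elements of $B_n/w$ are sections of this bundle near $z$, and they span a subspace of dimension $\rho_q(n)$ at the generic point.
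\end{proof}

\section{\texorpdfstring{Structure of $T(A)$}{Structure of T(A)}}

In this section we rewrite (\ref{ce}) as the iteration of one functor. Let $A$ be any finitely generated graded algebra over $k=A_0$. Modules are finitely generated and $\bbZ$-graded, maps have degree zero, and $M(m)_n=M_{m+n}$.

\begin{definition}
For an $A$-module $M$, let $\sF M$ be the module with $(\sF M)_n=M_{pn+p-1}$ on which $a\in A$ acts as multiplication by $a^p$. Put
\[
\Phi M=\sF M/A\cdot(\sF M)_0,\qquad c_e(M)=\dim_k(\Phi^{e-1}M)_{p-1},\qquad \lambda(M)=\limsup_e c_e(M)^{1/e}.
\]
\end{definition}

The module $\sF M$ is a direct summand of $F_*M$, so it is finitely generated and is killed by the annihilator of $M$. If $M$ is a module over a quotient ring of $A$, it does not matter over which ring we form $\Phi M$. Note that $c_{e+1}(M)=c_e(\Phi M)$, so $\lambda(\Phi M)=\lambda(M)$.

\begin{proposition}\label{phi}
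\begin{enumerate}
\item The number $c_e(A)$ is the right side of (\ref{ce}).
\item The functor $\Phi$ is right exact. If $M'\to M\to M''\to0$ is exact, then
\[
c_e(M'')\leq c_e(M)\leq c_e(M')+c_e(M'').
\]
\item We have $c_e(M)\leq\dim_kM_{p^e-1}$. Thus $c_e(M)=O(p^{e(d-1)})$ as $e\to\infty$ if $\dim M\leq d$ and $d\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Induction on $e$ gives
\[
(\Phi^eM)_n=M_{p^e(n+1)-1}\Big/\sum_{i=1}^eM_{p^i-1}\,A_{p^{e-i}(n+1)-1}^{[p^i]}.
\]
Replacing $e$ by $e-1$ and $n$ by $p-1$ proves (1) and (3). For (2), observe that $\Phi M$ is the cokernel of $A\otimes_k(\sF M)_0\to\sF M$, a natural map between exact functors of $M$.
\end{proof}

For the rest of the section, $B$ is a reduction of one of the domains $B_Z$, and $d\geq1$. Write $N$ for its index, $K$ for its fraction field, and $h(n)=\dim_kB_n$. We fix the following data in characteristic zero and reduce them modulo $p$.
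\begin{itemize}
\item An integer $D$ such that $\bigoplus_nB_{Dn}$ is generated by $B_D$, and a system of parameters $x_0,\dots,x_d\in B_D$. We have $N\mid D$, and we may assume $p\nmid D$.
\item Homogeneous elements $b_i\in B$ forming a basis of $K$ over $k(x_0,\dots,x_d)$, with discriminant $\theta=\det(\Tr(b_ib_j))\neq0$. The element $\theta$ is homogeneous.
\item An integer $j_0\geq 0$ such that $B_j\neq0$ for all multiples $j\geq j_0$ of $N$, and a multiple $m_0\geq j_0+D(d+1)$ of $N$.
\end{itemize}

On each residue class modulo $D$ that is divisible by $N$, the function $h$ is eventually a polynomial of degree $d$. The leading coefficients agree, because $h(n)\leq h(n+j)$ whenever $B_j\neq0$. Hence
\begin{equation}\label{hilb}
h(n)=\beta n^d+O(n^{d-1})\quad\text{for }N\mid n,\qquad\text{where }\beta=(L^d\cdot Z)/d!.
\end{equation}
Multiplication by a nonzero element of $B_j$ is a $K^q$-linear automorphism of $K$. It carries $B_n$ to a subspace of $B_{n+j}$ of codimension $h(n+j)-h(n)$. So for positive multiples $n$ and $j\geq j_0$ of $N$,
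\begin{equation}\label{lip}
0\leq\rho_q(n+j)-\rho_q(n)\leq h(n+j)-h(n)=O\bigl(j(n+j)^{d-1}\bigr).
\end{equation}
The constants in (\ref{hilb}) and (\ref{lip}) do not depend on $p$ or $q$.

A map of $B$-modules is \textbf{generically surjective} if its cokernel is torsion, that is, has dimension at most $d$. The functor $\Phi$ preserves such maps, since it is right exact and preserves torsion modules.

\begin{proposition}\label{sandwich}
Let $q=p^e$, let $m$ be an integer with $|m|\leq q$ and $N\mid q-1+m$, and put $E=\sF^e(B(m))$. Then $E$ is concentrated in degrees divisible by $N$, and it has a graded free submodule
\[
G=\bigoplus_{\alpha\in I}B(-n_\alpha),\qquad |I|=q^d,\qquad -2<n_\alpha\leq D(d+1),
\]
with $\theta E\subset G$. In particular, $E$ has rank $q^d$. For every multiple $n\geq m_0$ of $N$ and every quotient $E'$ of $E$, the elements of $E'_n$ generate a submodule of full rank.
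\end{proposition}

\begin{proof}
We have $E_n=B_{qn+q-1+m}$, and the first claim follows because $p\nmid N$.

Put $P=k[x_0,\dots,x_d]$. The $b_i^q$ have discriminant $\theta^q\neq0$, so they form a basis of $K$ over the fraction field of $P$. For $y\in B$, the traces $\Tr(yb_i^q)$ lie in $P$. Cramer's rule therefore gives
\[
\theta^qB\subset\sum_iPb_i^q\subset\sum_{\alpha\in\{0,\dots,q-1\}^{d+1}}B^qx^\alpha .
\]
As $[K:K^q]=q^{d+1}$, the last sum is direct.

Let $I$ be the set of $\alpha$ with $D|\alpha|\equiv q-1+m\pmod q$. It has $q^d$ elements because $p\nmid D$. For $\alpha\in I$, the monomial $x^\alpha$ is an element of $E$ of degree $n_\alpha=(D|\alpha|-q+1-m)/q$, which lies in the stated range. These monomials generate a free submodule $G$, and taking homogeneous components in the display shows that $\theta E\subset G$. The last claim holds because $B_{n-n_\alpha}\neq0$ for all $\alpha\in I$.
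\end{proof}

\begin{corollary}\label{block}
Let $\ell$ be the order of $p$ modulo $N$ and let $q=p^\ell$. If $M$ is concentrated in degrees divisible by $N$, then so is $\Phi^\ell M$, and
\[
\Phi^\ell M=\sF^\ell M/B\cdot(\sF^\ell M)_0,\qquad c_\ell(M)=\dim_kM_{q-1}.
\]
If $N\mid m$ and $|m|\leq q$, then $\rank\Phi^\ell(B(m))=q^d-\rho_q(q-1+m)$.
\end{corollary}

\begin{proof}
For $0<i<\ell$ we have $(\sF^iM)_0=M_{p^i-1}=0$, so $\Phi^iM=\sF^iM$. This proves the assertions about $M$. The submodule of $\sF^\ell(B(m))$ generated in degree zero has rank $\rho_q(q-1+m)$ by the definition of $\rho_q$. Now apply Proposition \ref{sandwich}.
\end{proof}

\section{Frobenius complexity for log terminal singularities}

We now prove the Main Theorem and then evaluate the defect in several situations.

\begin{theorem}\label{main}
Suppose $d\geq1$. There is a constant $C$, independent of the reduction, such that
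\[
\max_Z\,\bigl(\delta_Z-Cq_Z^{-1/2}\bigr)_+^{1/\ell_Z}\;\leq\;\frac{\lambda(R_p)}{p^d}\;\leq\;\max_Z\,\bigl(\delta_Z+Cq_Z^{-1}\bigr)^{1/\ell_Z}.
\]
\end{theorem}

The lower bound rests on the next proposition, which we prove at the end of the section. We keep the notation of Corollary \ref{block}.

\begin{proposition}\label{siegel}
There are constants $m_1$ and $C_1$, independent of the reduction, with the following property. For every multiple $m$ of $N$ with $m_1\leq m\leq q$, there is a generically surjective map $\Phi^\ell(B(m))\to B(m)^r$ with
\[
r\geq q^d-\rho_q(q-1+m)-C_1q^d/m .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{phi}(1), $\lambda(R_p)=\lambda(A)$. Fix $Z$, and write $B=B_Z$, $\ell=\ell_Z$, $q=q_Z$ and $\delta=\delta_Z$. We may assume that $p$ is larger than any fixed constant.

\textbf{Upper bound:} Put $M=B(-m_0)$ and $r=\rank\Phi^\ell M$. By Corollary \ref{block} and (\ref{lip}),
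\[
r=q^d-\rho_q(q-1-m_0)\leq\delta q^d+O(q^{d-1}).
\]
Proposition \ref{sandwich} provides a generically surjective map $M^r\to\Phi^\ell M$. By Proposition \ref{phi},
\[
c_{e+\ell}(M)=c_e(\Phi^\ell M)\leq r\,c_e(M)+O(p^{e(d-1)})\qquad(e\to\infty).
\]
The constant in this last error term may depend on $p$, but it does not affect the growth rate. We obtain $\lambda(M)^\ell\leq\max\{r,q^{d-1}\}$.

Next consider $B(-j)$ for an arbitrary integer $j$. If $j+1$ is not congruent to a power of $p$ modulo $N$, then $B(-j)_{p^e-1}=0$ for all $e$, so $\lambda(B(-j))=0$. Otherwise, choose $e$ with $p^e\equiv j+1\pmod N$ and $p^e\geq|j|$. Proposition \ref{sandwich} gives a generically surjective map $M^s\to\Phi^e(B(-j))$ for some $s$. Hence $\lambda(B(-j))\leq\max\{\lambda(M),p^{d-1}\}$. In both cases, for a suitable $C\geq1$,
\[
\lambda(B(-j))\leq p^d(\delta+C/q)^{1/\ell}.
\]

The module $A$ has a finite filtration whose factors are twists of quotients of $A$ by homogeneous primes. Each factor is either a twist of some $B_Z$ or has dimension at most $d$. Factors of the second kind have $\lambda\leq p^{d-1}\leq p^d(\delta+C/q)^{1/\ell}$. Proposition \ref{phi}(2) now gives the upper bound.

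\textbf{Lower bound:} Let $m$ be the least multiple of $N$ that is at least $\sqrt q$. By Proposition \ref{siegel} and (\ref{lip}), there is a generically surjective map $\Phi^\ell(B(m))\to B(m)^r$ with
\[
r\geq\delta q^d-O(mq^{d-1})-O(q^d/m)=\delta q^d-O(q^{d-1/2}).
\]
Applying $\Phi^{\ell(t-1)}$ to this map shows that
\[
\rank\Phi^{\ell t}(B(m))\geq r\cdot\rank\Phi^{\ell(t-1)}(B(m))\qquad(t\geq1).
\]
So $\rank\Phi^{\ell t}(B(m))\geq r^t$. A nonzero element of $B_m$ defines a generically surjective map $B\to B(m)$, and therefore $\rank\Phi^{\ell t}B\geq r^t$ as well.

The module $\Phi^{\ell t}B$ is a quotient of $\sF^{\ell t}B$. By Proposition \ref{sandwich}, its elements of degree $q-1\geq m_0$ generate a submodule of full rank. Corollary \ref{block} now gives
\[
c_{\ell(t+1)}(A)\geq c_{\ell(t+1)}(B)=\dim_k(\Phi^{\ell t}B)_{q-1}\geq r^t .
\]
Thus $\lambda(A)^\ell\geq r$.
\end{proof}

The integers $\ell_Z\leq N_Z$ are bounded, so the two estimates combine as follows.

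\begin{corollary}
Suppose $d\geq1$. Along any sequence of reductions with $p\to\infty$, we have $cx_F(R_p)\to d$ if and only if $\max_Z\delta_Z=p^{-o(1)}$.
\end{corollary}

The hypotheses of the next theorem involve only the variety in characteristic zero.

\begin{theorem}\label{criteria}
Suppose $d\geq1$. Then $cx_F(R_p)=d+O(1/\log p)$ if some component $Z$ satisfies one of the following conditions.
\begin{enumerate}
\item $(L^d\cdot Z)<d!$.
\item There are a projective resolution $\pi\colon W\to Z$ and a divisor $M$ on $W$ such that $H^0(W,M)=0$ and $M-K_W-\pi^*L$ is big.
\end{enumerate}
On the other hand, if every $Z$ has a smooth point at which the Seshadri constant of $L|_Z$ exceeds $d$, then $cx_F(R_p)\leq d-1+O(1/\log p)$.
\end{theorem}

\begin{proof}
Write $B=B_Z$ and $q=q_Z$. For the first assertion it suffices to bound $\delta_Z$ below by a positive constant. In case (1) this follows from $\rho_q(q-1)\leq h(q-1)$ and (\ref{hilb}).

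In case (2), choose a homogeneous $\tau\in K$ of degree $N$. Then $\tau^{D/N}$ is a rational section of $\cO_Z(DL)$. Let $L'$ be $1/D$ times the divisor of its pullback to $W$. This $\bbQ$-divisor represents $\pi^*L$, and
\[
V=B_{q-1}/\tau^{(q-1)/N}\subset H^0\bigl(W,\lfloor(q-1)L'\rfloor\bigr).
\]
Put $\Theta=qM+(1-q)K_W-\lfloor(q-1)L'\rfloor$. The trace of Frobenius is a nonzero $q^{-1}$-linear map $\psi\colon K_0\to K_0$ on the function field of $W$. It sends $H^0(qM+(1-q)K_W)$ into $H^0(M)$, which vanishes in the reduction by semicontinuity. So $H^0(\Theta)$ is orthogonal to $V$ under the nondegenerate pairing $(s,y)\mapsto\psi(sy)$. Hence $\delta_Zq^d$ is at least the dimension of the $K_0^q$-span of $H^0(\Theta)$.

In characteristic zero, choose a very ample divisor $H$ and an integer $b>0$ such that $bL'$ is integral and $b(M-K_W-L')-H$ has a nonzero section. Write $q-1=bu+v$ with $0\leq v<b$. Then $\Theta-ub(M-K_W-L')$ belongs to a fixed finite list of divisors. So $\Theta-(u-u_0)H$ has a nonzero section, for a constant $u_0$. The divisor $(u-u_0)H$ separates jets of order $u-u_0<q$. As in Proposition \ref{jets}, the span of $H^0(\Theta)$ has dimension at least $\binom{u-u_0+d}{d}$, which is at least a positive constant times $q^d$.

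For the last assertion we use the description of Seshadri constants by jets \cite[Theorem 5.1.17]{Laz}. It gives $n_0$ and $s_0>dn_0$ such that $B_{n_0}$ separates $s_0$-jets at a smooth point $z$, and this remains true in the reductions. Then $B_{tn_0}$ separates $ts_0$-jets for every $t$. Take $t=\lfloor(q-1-j_0)/n_0\rfloor$, so that $ts_0\geq d(q-1)$ for large $p$. Since $\fm_z^{d(q-1)+1}\subset\fm_z^{[q]}$, Proposition \ref{jets} and (\ref{lip}) give $\rho_q(q-1)=q^d$. Thus every $\delta_Z$ is zero, and $\lambda(R_p)=O(p^{d-1})$.
\end{proof}

For example, suppose that $Z$ is smooth and lies in the smooth locus of $Y$. By adjunction, $-K_Z-L|_Z$ is the determinant of the conormal bundle of $Z$. Condition (2) holds if this determinant is the sum of a big divisor and a nonzero effective divisor.

When the fiber is a curve we obtain a complete answer.

\begin{theorem}\label{curves}
If $d=1$, then $\delta_Z=(1-(L\cdot Z))_++O(1/q_Z)$ for every $Z$. Consequently, for every point $x$ of a threefold of klt type,
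\[
\lim_{p\to\infty}\max\{cx_F(R_p),0\}=
\begin{cases}
1&\text{if $(-K_Y\cdot Z)<1$ for some curve $Z$ over $x$,}\\
0&\text{otherwise.}
\end{cases}
\]
In the second case $p^{cx_F(R_p)}$ is bounded.
\end{theorem}

\begin{proof}
Put $\gamma=(L\cdot Z)$ and $q=q_Z$. If $0\neq g\in B_n$, then $g^D$ is a section of a line bundle of degree $\gamma nD$. So $g$ vanishes to order at most $\gamma n$ at any smooth point of $Z$. By Proposition \ref{jets}, whenever $N\mid n$ and $\gamma n<q$ we have
\[
\rho_q(n)=h(n)=\gamma n+O(1).
\]
If $\gamma<1$, take $n=q-1$. If $\gamma\geq1$, take the largest multiple $n$ of $N$ with $\gamma n<q$ and $n\leq q-1-j_0$. Then (\ref{lip}) gives $\rho_q(q-1)\geq q-O(1)$. This proves the formula for $\delta_Z$.

For a threefold we have $d\leq1$, because $Y\to X$ is small. If $d=1$, apply Theorem \ref{main}. If $d=0$, then $\lambda(R_p)\leq1$ by Proposition \ref{phi}(3).
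\end{proof}

\begin{example}
Let $R$ be the Segre product of polynomial rings in $m$ and $n$ variables, with $m>n\geq2$. Then $A$ is the $(m-n)$th Veronese subring of a polynomial ring in $m$ variables. So $d=m-1$ and $N=1$, and $\rho_p(p-1)$ counts the monomials in $d$ variables with exponents less than $p$ and degree at most $(m-n)(p-1)$. Therefore
\[
\lim_{p\to\infty}\frac{p^{cx_F(R_p)}}{p^{m-1}}=\operatorname{vol}\{u\in[0,1]^{m-1}:u_1+\dots+u_{m-1}>m-n\}>0 .
\]
This recovers the limit $m-1$ of \cite{EY2}. For $(m,n)=(3,2)$ the volume is $1/2$, in agreement with the exact value $p^{cx_F(R_p)}=p(p+1)/2$ from \cite{EY1}.

For the cone over $\bbP^1\times\bbP^1$ polarized by $\cO(1,2)$, the ring $A$ is a standard graded polynomial ring in two variables. Here $d=1$ and $(L\cdot Z)=1$, so this cone falls under the second case of Theorem \ref{curves}.
\end{example}

It remains to construct the maps used in the lower bound.

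\begin{proof}[Proof of Proposition \ref{siegel}]
Let $E=\sF^\ell(B(m))$, and let $G\subset E$ be as in Proposition \ref{sandwich}. Put $\kappa=\deg\theta$ and $\rho=\rho_q(q-1+m)$. For $y\in E$, let $(y_\alpha)_{\alpha\in I}$ be the coordinates of $\theta y$ in the free module $G$. Each tuple
\[
u=(u_\alpha)\in\bigoplus_{\alpha\in I}B_{m-\kappa+n_\alpha}
\]
defines a map $\varphi_u\colon E\to B(m)$ of degree zero, by $\varphi_u(y)=\sum_\alpha u_\alpha y_\alpha$. The integers $m-\kappa+n_\alpha$ are multiples of $N$ within a bounded distance of $m$. By (\ref{hilb}), if $m_1$ is large enough, then $h$ has the value $\beta m^d(1+O(1/m))$ at each of them and at $m$.

Choose $\rho$ elements of $E_0$ that generate a submodule of rank $\rho$. Let $U$ be the space of tuples $u$ for which $\varphi_u$ kills these elements. Each element imposes at most $h(m)$ linear conditions, and $\rho\leq q^d$, so
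\[
\dim_kU\geq\beta m^d\bigl(q^d-\rho-O(q^d/m)\bigr).
\]
Since $B(m)$ is torsion free, each $\varphi_u$ with $u\in U$ kills all of $E_0$. It therefore factors through $\Phi^\ell(B(m))$, by Corollary \ref{block}.

Let $r\leq q^d$ be the dimension of the $K$-span of $U$ in $K^I$. The projection to some set of $r$ coordinates is injective on this span, so
\[
\dim_kU\leq r\,\beta m^d\bigl(1+O(1/m)\bigr).
\]
Comparing the two estimates gives $r\geq q^d-\rho-O(q^d/m)$. Finally, $r$ elements of $U$ that are independent over $K$ define a map $\Phi^\ell(B(m))\to B(m)^r$ of rank $r$.
\end{proof}

\section{Frobenius complexity for a family of fourfolds}

Theorem \ref{main} suggests how a fractional exponent can arise. If $\delta_Z$ has order $p^{-2}$ and $\ell_Z$ is large, then a factor of $p^2$ is lost once in every $\ell_Z$ steps. We now construct such singularities.

Put $f=xy(x+y)$, and let $V\subset\bbC[x,y]$ be the span of $f$ and the polynomials of degree at most two. Let $S=\bigoplus_{s\geq0}S_s$ with $S_s=V^s$. A polynomial lies in $S_s$ exactly when, for every $n>2s$, its homogeneous part of degree $n$ is divisible by $f^{n-2s}$.

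Equivalently, $S_s$ is the space of plane curves of degree $3s$ with multiplicity at least $s$ at the three points at infinity where $f$ vanishes. So $S$ is the anticanonical ring of the blowup of $\bbP^2$ at three collinear points. Its $\Proj$ is a del Pezzo surface $Z$ of degree six with one ordinary double point, and $S_s=H^0(Z,-sK_Z)$. The same description of $S_s$ by divisibility holds modulo $p$.

For $\nu\geq1$, let $R^\nu$ be the local ring at the vertex of
\[
\bigoplus_{j\geq0}S_{\nu j}\otimes\bbC[u,v]_{6\nu j}.
\]
This is a cone over the Fano threefold $Z\times\bbP^1$, which has canonical singularities. Hence $R^\nu$ is a four-dimensional singularity of klt type \cite[Proposition 5.4]{SS}. It is defined over $\bbQ$.

\begin{theorem}\label{fourfold}
Fix $\nu$, and let $\ell$ be the order of $p$ modulo $3\nu$. If $p\equiv2\pmod3$ and $\ell\geq6$, then
\[
cx_F(R^\nu_p)=2-\frac2\ell+O\Bigl(\frac1{\log p}\Bigr).
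\]
In particular, $cx_F(R^3_p)\to5/3$ along the primes $p\equiv2\pmod9$. For every $j\geq3$, there is a $\nu$ such that $cx_F(R^\nu_p)\to2-1/j$ along an arithmetic progression of primes.
\end{theorem}

We need one fact about $f$ in characteristic $p$. It is a case of Han's theorem on syzygy gaps, and the proof uses the Wronskian method of \cite{Mon}.

\begin{proposition}\label{gap}
Let $1\leq t<p$, and let $g\in k[x,y]$ be a nonzero form with $gf^t\in(x^p,y^p)$. Then $\deg g\geq p-(3t+1)/2$.
\end{proposition}

\begin{proof}
Write $gf^t=ax^p+by^p$ with $a$ and $b$ homogeneous. Then $y^t\mid a$ and $x^t\mid b$. So $g(x+y)^t=P+Q$, where $P$ and $Q$ are forms of degree $n=\deg g+t$ divisible by $x^{p-t}$ and $y^{p-t}$, respectively. If $P$ and $Q$ are linearly dependent, then $x^{p-t}$ or $y^{p-t}$ divides $g$. In that case, and also when $n\geq p$, we have $\deg g\geq p-t$ and we are done.

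Otherwise $P/Q$ is a nonconstant rational function of $x/y$ of degree less than $p$, so its derivative is nonzero. By Euler's identity, the Jacobian $J=P_xQ_y-P_yQ_x$ satisfies $yJ=n(P_xQ-PQ_x)\neq0$. It has degree $2n-2$ and is divisible by $x^{p-t-1}y^{p-t-1}(x+y)^{t-1}$. Thus $2n-2\geq2p-t-3$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourfold}]
\textbf{The fiber:} The usual formula for divisorial modules on a cone \cite{Wat} gives, before localizing at the vertex,
\[
\cR_n=\bigoplus_{j\in\bbZ}S_{n+\nu j}\otimes\bbC[u,v]_{2n+6\nu j}.
\]
Consider an element $g\otimes w\in\cR_n$ with $g\in S_a$ and $w$ a monomial of degree $b>0$. Since $6a-b=4n\geq0$, we have $a>0$. The element $(g\otimes w)^{6\nu a}$ is divisible in $\cR$ by $g^\nu\otimes w'\in\fm$, where $w'$ is any monomial of degree $6\nu a$ dividing $w^{6\nu a}$. So $g\otimes w$ is nilpotent in $A$.

The summands with $b>0$ form an ideal containing $\fm\cR$, and the quotient by it is the domain
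\[
B=\bigoplus_{3\nu\mid n}S_{2n/3}.
\]
Hence $B$ is the quotient of $A$ by its nilradical. The fiber has the single component $Z$, with $d=2$ and $N_Z=3\nu$.

\textbf{The defect:} Put $q=p^\ell$, $q'=q/p$ and $s=2(q-1)/3$, so that $B_{q-1}=S_s$. The space $V$ is invariant under translations of the plane, and hence so is $S_s$. The rank in Proposition \ref{jets} is therefore the same at every point of $\mathbb{A}^2\subset Z$, and we may compute it at the origin. Thus $\delta_Zq^2$ is the dimension of the cokernel of
\[
S_s\longrightarrow\Gamma=k[x,y]/(x^q,y^q).
\]

The algebra $\Gamma$ is Gorenstein with socle degree $2q-2=3s$. The map is surjective in degrees at most $2s$. In degree $3s-i$, with $0\leq i<s$, its image is $f^{s-i}\Gamma_{2i}$. By duality in $\Gamma$,
\begin{equation}\label{defect}
\delta_Zq^2=\sum_{0\leq i<s}\dim_k\{g\in k[x,y]_i: gf^{s-i}\in(x^q,y^q)\}.
\end{equation}

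\textbf{Lower bound:} Since $p\equiv2\pmod3$, the number $t_0=(2p-1)/3$ is an integer. The form $f^{t_0}$ has degree $2p-1$, so it lies in $(x^p,y^p)$. Hence $f^{t_0q'}\in(x^q,y^q)$. We have $s-i\geq t_0q'$ whenever $i\leq(q'-2)/3$, and the corresponding term of (\ref{defect}) is then $i+1$. Therefore
\[
\delta_Zq^2\geq(q'-2)^2/18 .
\]

\textbf{Upper bound:} Suppose that a nonzero form $g$ of degree $i$ contributes to (\ref{defect}). Put $t=\lceil(s-i)/q'\rceil$, so that $1\leq t<p$. By flatness of Frobenius on $k[x,y]$,
\[
g\in\bigl((x^q,y^q):f^{tq'}\bigr)=\bigl((x^p,y^p):f^t\bigr)^{[q']}.
\]
Proposition \ref{gap} gives $i\geq q-(3t+1)q'/2$. Since $3tq'\leq2q-3i+3q'$, it follows that $i\geq 3i/2-2q'$, that is, $i\leq4q'$. Therefore
\[
\delta_Zq^2\leq(4q'+1)^2 .
\]

So $\delta_Z$ lies between two positive constant multiples of $p^{-2}$. As $\ell\geq6$, the error terms in Theorem \ref{main} are $O(p^{-3})$. Hence $\lambda(R^\nu_p)$ lies between two positive constant multiples of $p^{2-2/\ell}$, which is the first claim.

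The order of $2$ modulo $9$ is six, which gives the limit $5/3$. For $j\geq3$, take a prime $\nu\equiv1\pmod{2j}$. Take also a residue class modulo $3\nu$ that is $2$ modulo $3$ and has order $2j$ modulo $\nu$. By Dirichlet's theorem this class contains infinitely many primes, and $\ell=2j$ for each of them.
\end{proof}

By Theorem \ref{curves}, four is the least dimension in which a log terminal singularity can behave this way. The upper bound in the last proof did not use $p\equiv2\pmod3$. For $p\equiv1\pmod{3\nu}$ it gives $\delta_Z=O(p^{-2})$ with $\ell=1$, so $cx_F(R^\nu_p)\leq1+O(1/\log p)$ along those primes. Thus our fractional values depend on having $\ell>1$, and we close with a question about the remaining primes.

\begin{question}
Let $X$ be of klt type, and consider only the primes congruent to $1$ modulo a sufficiently divisible integer. Does each $\delta_Z$ converge as $p\to\infty$? Is every finite limit point of $cx_F(R_p)$ an integer?
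\end{question}

\end{document}
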